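\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal singular integrals of Christ-Journ\'e type]{A short proof of the end-point bound for maximal singular integrals of Christ-Journ\'e type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhojak, Kundu and Shrivastava that the maximal operator
\[
T^*[a]f(x)=\sup_{r>0}\left|\int_{|x-y|>r}K(x-y)\int_0^1a(tx+(1-t)y)\,dt\,f(y)\,dy\right|
\]
is of weak type $(1,1)$ for every Calder\'on--Zygmund kernel $K$ and every $a\in L^\infty(\R^d)$, $d\geq2$. We show that the kernel, tested against a bounded function, satisfies H\"ormander's condition up to a square integrable error. This is enough for the classical arguments of Cotlar and of Calder\'on and Zygmund. The proof applies to commutators of every order.
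\end{abstract}

\maketitle

\section{Introduction and Main Result}

Fix $d\geq2$. Throughout, $K$ is a tempered distribution on $\R^d$ that agrees with a function away from the origin and satisfies, for some $A>0$ and $\varepsilon\in(0,1]$,
\begin{align}
|K(x)|&\leq A|x|^{-d},\quad x\neq0,\label{size}\\
|K(x+v)-K(x)|&\leq A|v|^{\varepsilon}|x|^{-d-\varepsilon},\quad |x|>2|v|,\label{reg}\\
\|\widehat K\|_\infty&\leq A.\label{canc}
\end{align}
Given $a\in L^\infty(\R^d)$, we put
\[
m_a(x,y):=\int_0^1a(tx+(1-t)y)\,dt,\qquad k(x,y):=K(x-y)\,m_a(x,y).
\]
We take $a$ to be a Borel function with $|a|\leq\|a\|_\infty$ everywhere. For each $x$, a change of representative alters $m_a(x,\cdot)$ only on a null set.

The singular integral $T[a]$ with kernel $k$ is the first-order $d$-commutator, a higher dimensional analogue of Calder\'on's commutator \cite{Cal}. Its $L^2$ theory is due to Christ and Journ\'e \cite[Theorem 3]{CJ}; see also \cite[Example 2.2 and Theorem 2.8]{SSS}. We use it in the following form.

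\begin{theoremA}[Christ--Journ\'e]
Assume \eqref{size}--\eqref{canc}. There is a linear operator $T[a]$ on $L^2(\R^d)$, of norm at most $C(d,\varepsilon)A\|a\|_\infty$, such that for every compactly supported $f\in L^2(\R^d)$,
\[
T[a]f(x)=\int k(x,y)f(y)\,dy\quad\text{for a.e. }x\notin\operatorname{supp}f.
\]
The same holds for the kernel $K(x-y)\prod_{i=1}^nm_{a_i}(x,y)$, with norm at most $C(d,\varepsilon,n)A\prod_i\|a_i\|_\infty$.
\end{theoremA}

The factor $m_a$ is rough, so Calder\'on--Zygmund theory does not directly give an estimate at $p=1$. The weak type $(1,1)$ bound for $T[a]$ was proved by Grafakos and Honz\'ik \cite{GH} in the plane, and by Seeger \cite{Se14} in all dimensions. Seeger raised the corresponding question for the truncations
\[
T_r[a]f(x):=\int_{|x-y|>r}k(x,y)f(y)\,dy,\qquad T^*[a]f:=\sup_{r>0}|T_r[a]f|.
\]
Bhojak, Kundu and Shrivastava \cite{BKS} answered it. They first derive an $L^2$ bound for $T^*[a]$ from the paraproduct estimates of Seeger, Smart and Street \cite{SSS}. They then arrange the bad cubes in nested layers and apply the Rademacher--Menshov theorem, as was done for rough homogeneous kernels in \cite{Lai25,BS}. The $L^2$ estimate which that theorem requires comes from Seeger's microlocal analysis and an interpolation argument.

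More recently, Lai \cite{Lai26} proved the weak type $(1,1)$ bound for the untruncated commutators of every order. He applies the microlocal decomposition to the symbol $a$, and treats sparse and dense families of bad cubes separately. His estimates for the bad part are made on absolute values, so they are also suited to truncations. A maximal theorem needs in addition an estimate for the good part, such as the $L^2$ bound of \cite{BKS}.

\subsection{Main result}
We give a new proof of the main theorem of \cite{BKS}. Apart from textbook material, it uses only Theorem A, on which \cite{Se14,BKS,Lai26} also rely.

\begin{theorem}\label{main}
Let $d\geq2$, let $K$ satisfy \eqref{size}--\eqref{canc}, and let $a\in L^\infty(\R^d)$. There is $C=C(d,\varepsilon)$ such that, for all $f\in L^1(\R^d)$ and $\alpha>0$,
\[
|\{x\in\R^d:T^*[a]f(x)>\alpha\}|\leq\frac{CA}{\alpha}\|a\|_\infty\|f\|_1.
\]
\end{theorem}

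As in \cite{BKS}, pointwise convergence follows.

\begin{coro}\label{cor}
Suppose in addition that $\lim_{r\to0^+}\int_{r<|x-y|<1}k(x,y)\,dy$ exists for a.e.\ $x$. Then $\lim_{r\to0^+}T_r[a]f$ exists almost everywhere for every $f\in L^1(\R^d)$.
\end{coro}

The same proof gives the maximal version of Lai's theorem.

\begin{theorem}\label{higher}
Theorem \ref{main} remains true for the kernel $K(x-y)\prod_{i=1}^nm_{a_i}(x,y)$, with $\prod_i\|a_i\|_\infty$ in place of $\|a\|_\infty$ and $C=C(d,\varepsilon,n)$.
\end{theorem}

\subsection{Methodology of proof of Theorem \ref{main}}
From now on $A=1$ and $|a|\leq1$, and we write $T$, $T_r$, $T^*$ for $T[a]$, $T_r[a]$, $T^*[a]$. The constants $C$, $C_1$, $C_2$ and those implicit in $\lesssim$ depend only on $d$ and $\varepsilon$. Balls are open, and $M$ is the uncentered Hardy--Littlewood maximal operator.

Both parts of the Calder\'on--Zygmund decomposition are controlled by one estimate.

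\begin{proposition}\label{prop}
Let $h\in L^2(\R^d)$ with $|h|\leq1$. There is a function $H\geq0$ with $\|H\|_2\lesssim\|h\|_2$ such that, for all $x,v\in\R^d$,
\begin{equation}\label{horm}
\int_{|x-y|>2|v|}|k(x+v,y)-k(x,y)|\,|h(y)|\,dy\leq C+H(x).
\end{equation}
\end{proposition}

With $H=0$, this would be H\"ormander's condition. Since $m_a$ is symmetric, the transposed kernel $k(y,x)$ has the same form as $k$, with $K(-\,\cdot)$ in place of $K$. So the proposition applies to it as well. The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item Cotlar's argument, together with \eqref{horm}, shows that
\begin{equation}\label{good}
|\{T^*g>C_1\}|\lesssim\|g\|_1\quad\text{whenever }g\in L^1(\R^d),\ |g|\leq1.
\end{equation}
This takes the place of the $L^2$ bound for $T^*$ (Section \ref{sec:good}).
\item For the bad part we use the classical argument for H\"ormander kernels, see \cite[Section 5.3]{Gr}, and take $h$ to be the indicator of the level set being estimated (Section \ref{sec:main}). There is no linearization of the supremum and no sorting of the cubes.
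\item We prove Proposition \ref{prop} by restricting $a$ to level sets of $Mh$. This reduces it to a pointwise estimate for $m_a$ with $a\in L^2\cap L^\infty$, Lemma \ref{lem} (Section \ref{sec:prop}).
\item We prove Lemma \ref{lem} with one angular decomposition, one integration along a segment, and Plancherel's theorem (Section \ref{sec:lem}).
\end{enumerate}

The angular multipliers in the last step and the count of their overlap are due to Seeger \cite{Se96,Se14}. The closest earlier result is Lai's \cite[Lemma 5.1]{Lai26}, a mean square estimate for segment averages summed over a family of cubes. Our Lemma \ref{lem} is a pointwise counterpart. Its proof follows Lai in the three-term splitting of the segment average, in the multiplier bound \eqref{symbol}, and in the use of maximal functions of fixed eccentricity. Working with first powers and a majorant independent of the scale lets us drop the weighted estimates used there. The restriction of $a$ in step (3) does the work of Lai's sparse and dense families and of his covering argument. Finally, the supremum over $v$ of the left side of \eqref{horm} is a relative of the sharp grand maximal operator of Lerner and Ombrosi \cite{LO}.

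\section{A Cotlar-type inequality for $T^*[a]$: Proof of \eqref{good}}\label{sec:good}

Let $g\in L^1(\R^d)$ with $|g|\leq1$, and let $H$ be given by Proposition \ref{prop} for $h=g$. Fix $x$ and $r$, and write $g=g_1+g_2$ with $g_1=g\chi_{\{|x-\cdot|\leq r\}}$. We apply Theorem A to $g_2\chi_{B(0,R)}$, which converges to $g_2$ in $L^1$ and in $L^2$ as $R\to\infty$. This gives
\[
Tg_2(x+v)=\int_{|x-y|>r}k(x+v,y)g(y)\,dy\quad\text{for a.e. }v\in B(0,r/2).
\]
By \eqref{horm}, this integral differs from $T_rg(x)$ by at most $C+H(x)$. Hence
\[
|T_rg(x)|\leq C+H(x)+|Tg(x+v)|+|Tg_1(x+v)|.
\]
Now average over $v\in B(0,r/2)$. By the Cauchy--Schwarz inequality and Theorem A, the last term contributes $\lesssim r^{-d/2}\|g_1\|_2\lesssim1$. Therefore
\[
T^*g\leq C+H+M(Tg).
\]
Since $\|H+M(Tg)\|_2^2\lesssim\|g\|_2^2\leq\|g\|_1$, Chebyshev's inequality gives \eqref{good} with $C_1=C+1$.

\section{Weak type $(1,1)$ boundedness of $T^*[a]$: Proof of Theorem \ref{main}}\label{sec:main}

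By homogeneity, it suffices to show that $|\{T^*f>C_1+C_2\}|\lesssim\|f\|_1$ for some constant $C_2$. The Calder\'on--Zygmund decomposition at height $2^{-d}$ provides disjoint dyadic cubes $Q$, with union $\Omega$, and a splitting $f=g+b$, $b=\sum_Qb_Q$, such that
\begin{enumerate}
\item $|g|\leq1$ and $\|g\|_1\leq\|f\|_1$;
\item $b_Q$ vanishes off $Q$, $\int b_Q=0$, and $\|b_Q\|_1\leq2|Q|$;
\item $|\Omega|\leq2^d\|f\|_1$.
\end{enumerate}
The function $g$ is covered by \eqref{good}. The set
\[
E:=\bigcup_Q\{x:\dist(x,Q)\leq2\diam Q\}
\]
has measure $|E|\lesssim|\Omega|$, so it remains to estimate $T^*b$ off $E$.

Fix $x\notin E$ and $r>0$, and consider the terms of $T_rb(x)=\sum_QT_rb_Q(x)$. A cube inside $\{y:|x-y|\leq r\}$ contributes nothing, and a cube disjoint from this set contributes $\int k(x,y)b_Q(y)\,dy$. Every other cube has $2\diam Q<\dist(x,Q)\leq r$, and so lies in $B(x,2r)$. By \eqref{size}, these cubes together contribute at most $2r^{-d}|B(x,2r)|\lesssim1$. Thus
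\begin{equation}\label{TS}
T^*b(x)\leq C+S(x),\qquad S(x):=\sum_Q\left|\int k(x,y)b_Q(y)\,dy\right|,\qquad x\notin E.
\end{equation}

Let $F$ be a subset of $\{x\notin E:S(x)>1\}$ of finite measure. Let $H$ be given by Proposition \ref{prop} for the transposed kernel and $h=\chi_F$. If $y,y'\in Q$ and $x\in F$, then $|x-y'|>2|y-y'|$. Since $b_Q$ has mean zero, we get for every $y'\in Q$
\begin{align*}
\int_F\left|\int k(x,y)b_Q(y)\,dy\right|dx
&\leq\int_Q|b_Q(y)|\int_F|k(x,y)-k(x,y')|\,dx\,dy\\
&\leq2|Q|\,(C+H(y')).
\end{align*}
Averaging over $y'\in Q$ and summing over $Q$, we obtain
\[
|F|\leq\int_FS\lesssim|\Omega|+\int_\Omega H\lesssim|\Omega|+|\Omega|^{1/2}|F|^{1/2}.
\]
Hence $|F|\lesssim|\Omega|$. As $F$ was arbitrary, \eqref{TS} gives $|\{x\notin E:T^*b(x)>C_2\}|\lesssim\|f\|_1$ with $C_2=C+1$. This proves Theorem \ref{main}, given Proposition \ref{prop}.

\begin{proof}[Proof of Corollary \ref{cor}]
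For $\varphi\in C_c^\infty(\R^d)$, the function $k(x,y)(\varphi(y)-\varphi(x))$ is locally integrable in $y$. So the hypothesis implies that $T_r\varphi$ converges almost everywhere. Consequently,
\[
\limsup_{r,r'\to0^+}|T_rf-T_{r'}f|\leq2T^*(f-\varphi)\quad\text{a.e.}
\]
Let $\varphi\to f$ in $L^1$ and apply Theorem \ref{main}.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

We use the following lemma, which is proved in the next section.

\begin{lemma}\label{lem}
Let $a\in L^2(\R^d)$ be a Borel function with $|a|\leq1$, and let $0<\delta\leq1$. There is a function $H\geq0$ with $\|H\|_2\lesssim\delta^{1/2}\|a\|_2$ such that
\begin{equation}\label{osc}
r^{-d}\int_{B(x,r)}|m_a(x+v,y)-m_a(x,y)|\,dy\lesssim\delta+H(x)
\end{equation}
for all $x\in\R^d$, $r>0$ and $|v|\leq\delta^{d+3}r$.
\end{lemma}

For integers $s\geq2$, set
\[
\delta_s:=2^{-s/(d+3)},\qquad U_s:=\{Mh>\delta_s^{1/4}\}.
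\]
The set $U_s$ is open, and $|U_s|\lesssim\delta_s^{-1/2}\|h\|_2^2$ because $M$ is bounded on $L^2$. Let $H_s$ be given by Lemma \ref{lem} for the function $a\chi_{U_s}$ and $\delta=\delta_s$. Then
\begin{equation}\label{Hs}
\|H_s\|_2\lesssim\delta_s^{1/2}|U_s|^{1/2}\lesssim\delta_s^{1/4}\|h\|_2.
\end{equation}

Fix $x$ and $v\neq0$. For $|x-y|>2|v|$, conditions \eqref{size} and \eqref{reg} give
\begin{equation}\label{diff}
|k(x+v,y)-k(x,y)|\leq\frac{|v|^\varepsilon}{|x-y|^{d+\varepsilon}}+\frac{|m_a(x+v,y)-m_a(x,y)|}{|x-y|^d}.
\end{equation}
The first term contributes $O(1)$ to \eqref{horm}. Splitting into dyadic annuli, we see that the second contributes at most a constant times $\sum_{s\geq2}J_s$, where
\[
J_s:=\frac1{|B_s|}\int_{B_s}|m_a(x+v,y)-m_a(x,y)|\,|h(y)|\,dy,\qquad B_s:=B(x,2^s|v|).
\]
If the average of $|h|$ over $B_s$ is at most $\delta_s^{1/4}$, then $J_s\leq2\delta_s^{1/4}$. Otherwise $B_s\subset U_s$. The segments from $y\in B_s$ to $x$ and to $x+v$ lie in $B_s$, so in this case we may replace $a$ by $a\chi_{U_s}$ in $J_s$. Then $|h|\leq1$ and \eqref{osc} give $J_s\lesssim\delta_s+H_s(x)$. In both cases,
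\[
J_s\lesssim\delta_s^{1/4}+H_s(x).
\]
Since $\sum_s\delta_s^{1/4}\lesssim1$, the proposition follows from \eqref{Hs}, with $H=C\sum_sH_s$. \qed

\begin{proof}[Proof of Theorem \ref{higher}]
We may assume $|a_i|\leq1$. Sections \ref{sec:good} and \ref{sec:main} use only the bound $|k(x,y)|\leq|x-y|^{-d}$, Theorem A, and Proposition \ref{prop} for $k$ and its transpose. For the kernel of order $n$, inequality \eqref{diff} holds with its last term replaced by the sum of the corresponding terms for $a_1,\dots,a_n$. Each of these is estimated as above.
\end{proof}

\section{Proof of Lemma \ref{lem}}\label{sec:lem}

We may assume that $a\in C_c^\infty(\R^d)$. Indeed, take $a_n\in C_c^\infty(\R^d)$ with $|a_n|\leq1$ and $a_n\to a$ in $L^2$. For every $x$ and $R$, dominated convergence in $t$ gives
\[
\int_{B(x,R)}|m_{a_n}(x,y)-m_a(x,y)|\,dy\leq\int_0^1\int_{|z|<R}|(a_n-a)(x-tz)|\,dz\,dt\to0.
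\]
So if \eqref{osc} holds for $a_n$ with a function $H_n$, it holds for $a$ with $H=\liminf H_n$. Fatou's lemma preserves the norm bound.

\subsection*{The majorant $H$}
Let $\Theta$ be a maximal $\delta$-separated subset of $S^{d-1}$, so that $\#\Theta\lesssim\delta^{1-d}$. Partition $S^{d-1}$ into Borel sets $\Sigma_\nu$, $\nu\in\Theta$, with $|\theta-\nu|\leq\delta$ for $\theta\in\Sigma_\nu$. Fix a smooth function $\phi:\R\to[0,1]$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Let $G_\nu$ be the Fourier multiplier operator with symbol
\[
\phi_\nu(\xi):=\phi\left(\frac{\nu\cdot\xi}{\delta|\xi|}\right).
\]
Let $\mathcal E_\nu$ be the ellipsoid centered at $0$ with semi-axis $1$ along $\nu$ and semi-axes $\delta$ orthogonal to $\nu$. Let $M_\nu$ be the maximal operator over the translates and dilates of $\mathcal E_\nu$. A linear change of variables turns $M_\nu$ into $M$, so the two have the same norm on $L^2$. Define
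\[
H:=\delta^{d-1}\sum_{\nu\in\Theta}M_\nu MG_\nu a.
\]

Fix $\xi\neq0$. The caps of radius $\delta/2$ about those $\nu\in\Theta$ with $\phi_\nu(\xi)\neq0$ are disjoint. They lie in the band $\{\theta\in S^{d-1}:|\theta\cdot\xi|\leq4\delta|\xi|\}$, which has measure $O(\delta)$. Hence $\sum_\nu\phi_\nu(\xi)^2\lesssim\delta^{2-d}$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|H\|_2\lesssim\delta^{d-1}(\#\Theta)^{1/2}\Big(\sum_\nu\|G_\nu a\|_2^2\Big)^{1/2}\lesssim\delta^{d-1}\,\delta^{\frac{1-d}2}\,\delta^{\frac{2-d}2}\|a\|_2=\delta^{1/2}\|a\|_2.
\]
The map $a\mapsto H$ commutes with dilations, so it suffices to prove \eqref{osc} for $r=1$.

\subsection*{Splitting the segment average}
Put $\rho:=\delta^{d+2}$, let $P$ be the Fourier multiplier operator with symbol $\phi(\rho|\xi|)$, and set $u:=a-Pa$. Then $\|u\|_\infty\lesssim1$ and $\|\nabla Pa\|_\infty\lesssim\rho^{-1}$. For $|v|\leq\delta^{d+3}$ it follows that
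\[
|m_{Pa}(x+v,y)-m_{Pa}(x,y)|\lesssim|v|/\rho\leq\delta.
\]
It is therefore enough to prove, for $x'=x$ and for $x'=x+v$, that
\begin{equation}\label{high}
\int_{|z|<2}|m_u(x',x'-z)|\,dz\lesssim\delta+H(x).
\end{equation}
Let $\Gamma_\nu:=\{z:0<|z|<2,\ z/|z|\in\Sigma_\nu\}$. For $z\in\Gamma_\nu$ we write
\begin{align*}
m_u(x',x'-z)&=\int_0^\delta u(x'-tz)\,dt+\int_\delta^1G_\nu u(x'-tz)\,dt+\int_\delta^1(u-G_\nu u)(x'-tz)\,dt\\
&=:I(z)+II(z)+III(z).
\end{align*}
Since $u$ is bounded, $|I(z)|\lesssim\delta$.

\subsection*{Estimate for $II$}
Let $\delta\leq t\leq1$. We have $\Gamma_\nu\subset5\mathcal E_\nu$ and $|x'-x|\leq t\delta$, so $x'-t\Gamma_\nu\subset x+6t\mathcal E_\nu$. Also $|G_\nu u|=|G_\nu a-PG_\nu a|\lesssim MG_\nu a$. Thus
\[
\int_{\Gamma_\nu}|G_\nu u(x'-tz)|\,dz\leq t^{-d}\int_{x+6t\mathcal E_\nu}|G_\nu u|\lesssim\delta^{d-1}M_\nu MG_\nu a(x).
\]
Integrating in $t$ and summing in $\nu$, we get $\int_{|z|<2}|II(z)|\,dz\lesssim H(x)$.

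\subsection*{Estimate for $III$}
Fix $z\in\Gamma_\nu$, let $\theta=z/|z|$, and consider the symbol
\[
\sigma(\xi):=\frac{(1-\phi_\nu(\xi))(1-\phi(\rho|\xi|))}{2\pi i\,\theta\cdot\xi},
\]
taken to be zero where the numerator vanishes. On the support of the numerator, $|\xi|\geq2/\rho$ and
\[
|\theta\cdot\xi|\geq|\nu\cdot\xi|-\delta|\xi|\geq\delta|\xi|.
\]
So $\sigma$ is smooth, and the product rule gives $|\partial^\beta\sigma(\xi)|\lesssim(\delta|\xi|)^{-1-|\beta|}$ for $|\beta|\leq d$.

Cut $\sigma$ into smooth dyadic pieces supported where $|\xi|\approx2^j$. After rescaling to $|\xi|\approx1$, which preserves the $L^1$ norm of the kernel, the $j$th piece has derivatives $O(2^{-j}\delta^{-d-1})$ up to order $d$. The standard inequality $\|\check\mu\|_1\lesssim\sum_{|\beta|\leq d}\|\partial^\beta\mu\|_2$, applied to each piece, yields
\begin{equation}\label{symbol}
\|\check\sigma\|_1\lesssim\sum_{2^j\gtrsim1/\rho}2^{-j}\delta^{-d-1}\lesssim\rho\,\delta^{-d-1}=\delta.
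\end{equation}
The smooth function $W:=\check\sigma*a$ therefore satisfies $\|W\|_\infty\lesssim\delta$ and $\theta\cdot\nabla W=u-G_\nu u$. Integrating along the segment, we find
\[
|III(z)|=\frac{|W(x'-\delta z)-W(x'-z)|}{|z|}\lesssim\frac{\delta}{|z|}.
\]
The constant is independent of $z$, and $|z|^{-1}$ is locally integrable because $d\geq2$. Hence $\int_{|z|<2}|III(z)|\,dz\lesssim\delta$. This proves \eqref{high} and completes the proof of Lemma \ref{lem}. \qed

\end{document}
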